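\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title{A short proof of Tkachev's bounds for disjoint minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tkachev's theorem that at most
$e(n+1)^2$ disjoint domains in $\R^n$, and at most three in $\R^2$, can support
minimal graphs with zero boundary values. The proof also lowers the first bound
to $O(n^{3/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem
\begin{equation}\label{mse}
\diver\frac{Dw}{\sqrt{1+|Dw|^2}}=0\quad\text{in }G,
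\qquad w=0\quad\text{on }\partial G,
\end{equation}
where $G\subset\R^n$ is open, $n\ge2$, and $w\in C^2(G)\cap C(\overline G)$.
Call $G$ \emph{admissible} if \eqref{mse} has a solution $w\not\equiv0$. (The
definition in \cite{T} also asks that $w$ keep its sign, which we shall not
need.) An \emph{admissible collection} consists of pairwise disjoint admissible
sets $G_1,\dots,G_s$ together with such solutions $w_1,\dots,w_s$. Let $s(n)$ be
the supremum of all possible $s$.

The problem of bounding $s(n)$ comes from the work of Meeks and Rosenberg
\cite{MR}, and Meeks conjectured that $s(2)=2$. Li and Wang \cite{LW} showed that
$s(n)\le2^{n+1}(n+1)$. Tkachev \cite{T} improved this to $s(n)\le e(n+1)^2$ for
$n\ge3$ and to $s(2)\le3$. Two recent preprints reach the sharp value. Li and Wu
\cite{LWu} obtain $s(2)=2$ from a sharp curvature estimate and a detailed study of
spherical sections. Qiu and Yin \cite{QY} obtain $s(n)=2$ for all $n$, using
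hyperbolic distance comparison, blow-down limits and the regularity theory of
perimeter minimizers.

We do not recover the sharp value. Our purpose is to prove both of Tkachev's
bounds briefly, the first in a somewhat stronger form.

\begin{theorem}\label{th:n}
For every $n\ge2$,
$$
s(n)\le\sqrt{\frac{\pi}{2n}}\;e(n+1)^2<e(n+1)^2 .
$$
\end{theorem}

\begin{theorem}\label{th:2}
In the plane, $s(2)\le3$.
\end{theorem}

Call an admissible collection \emph{regular} if every $G_j$ has smooth boundary
and $w_j$ is positive in $G_j$ and smooth on $\overline{G_j}$. It suffices to
treat such collections (Section~\ref{sec:prelim}). Let $\G_j$ be the graph of
$w_j$ over $\overline{G_j}$, let $h=x_{n+1}$ be the height function, and let
$B(t)\subset\R^{n+1}$ be the ball of radius $t$ about the origin. Put
$$
A_j(t)=\int_{\G_j\cap B(t)}1,\qquad
J_j(t)=\int_{\G_j\cap B(t)}|\nabla h|^2 .
$$
Theorem~\ref{th:2} is a quick consequence of the next two estimates. The first of
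them also serves for Theorem~\ref{th:n}.

\begin{theorem}\label{th:area}
There is a constant $a_n$, strictly smaller than the area of the unit hemisphere
in $\R^{n+1}$, such that for every regular collection and every $t>0$
$$
A_1(t)+\dots+A_s(t)\le a_nt^n .
$$
\end{theorem}

\begin{theorem}\label{th:dir}
For a regular collection in $\R^2$ with $s\ge2$, each $j$, and almost all
sufficiently large $t$,
$$
2\pi J_j(t)\le A_j'(t)\,J_j'(t).
$$
\end{theorem}

The general plan, to play a bound on the total area against the growth of the
height, is that of \cite{LW} and \cite{T}. The use of $J_j$ in the plane is also
taken from \cite{T}, and belongs to the Ahlfors--Carleman method. The
simplifications are the following.

Theorem~\ref{th:area} comes from a single test function. It replaces both the
volume lemma of \cite{LW} and the angular density estimates of
\cite[Section~2]{T}. Comparing a minimal graph with a hemisphere is classical
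\cite[Chapter~1]{CM}, and a strict gap for a single graph was recently obtained
by Cui \cite{Cui}.

The main difficulty in \cite[Section~3]{T} is that a spherical section of a graph
may contain closed curves, on which Wirtinger's inequality fails. There the
components are sorted into cycles, inner arcs and exterior arcs, a monotone family
of good subdomains is extracted, and a weighted fundamental frequency is estimated.
We need none of this. We observe that the section, taken as a whole, passes twice
through every height below its maximum. This count is all that the trick in
Schmidt's proof of the isoperimetric inequality \cite{Sch} requires, and it yields
Theorem~\ref{th:dir} directly.

For Theorem~\ref{th:n} we keep the mean value inequality and the iteration over
scales from \cite{LW,T}. We apply them to the maximal heights themselves, so the
normalized integrals used in \cite[Section~4]{T} drop out.

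Our notation is as follows:
$$
\begin{array}{ll}
D & \text{the gradient in }\R^n;\\
\nabla,\ \Delta,\ \nu & \text{the gradient, Laplacian and outer conormal on a graph};\\
B(P,t) & \text{the open ball in $\R^{n+1}$ with centre $P$ and radius $t$};\\
\omega_n & \text{the volume of the unit ball in }\R^n.
\end{array}
$$
Integrals over submanifolds are taken with respect to the induced measure. We drop
the index $j$ when only one graph is involved.

\section{The area estimate}

\subsection{Preliminaries}\label{sec:prelim}
Take any admissible collection. Each $w_j$ is smooth in $G_j$, and after a change
of sign we may assume that $\sup w_j>0$. By Sard's theorem $w_j$ has a regular
value $\varepsilon_j\in(0,\sup w_j)$. The closure of $\{w_j>\varepsilon_j\}$ lies
in $G_j$, so the pairs $(\{w_j>\varepsilon_j\},\,w_j-\varepsilon_j)$ form a
regular collection of the same size. From now on all collections are regular, and
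each $w_j$ is extended by zero to a continuous function on $\R^n$.

Each graph $\G$ is a properly embedded minimal hypersurface, with $h>0$ in its
interior and $h=0$ on $\partial\G$. Let $\rho$ be the Euclidean distance from a
point $P\in\R^{n+1}$. The coordinate functions are harmonic on $\G$, so
$$
\Delta h=0,\qquad \Delta\rho^2=2n,\qquad |\nabla h|\le1,\qquad|\nabla\rho|\le1 .
$$
Since $\Delta\rho^2\neq0$, the critical points of $\rho^2$ form a null set. Hence,
by the co-area formula, for continuous $f\ge0$ the integral of $f$ over
$\G\cap B(P,t)$ is locally absolutely continuous in $t$, and
\begin{equation}\label{coarea}
\frac{d}{dt}\int_{\G\cap B(P,t)}f\ \ge\int_{\G\cap\partial B(P,t)}f
\qquad\text{for almost all }t.
\end{equation}
By Sard's theorem, almost every sphere $\partial B(P,t)$ is transversal to $\G$
and to $\partial\G$. We apply the divergence theorem only for such radii.

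\subsection{Proof of Theorem~\ref{th:area}}
Put $W=\sqrt{1+|Dw|^2}$ and $b(x)=\sqrt{(t^2-|x|^2)_+}$. Note that $|Db|$ is
integrable, and that $\G\cap B(t)$ lies over the set $\{w<b\}$. For $\delta>0$ the
function $(\min\{w,b\}-\delta)_+$ is Lipschitz and has compact support in $G$.
Testing \eqref{mse} with it and letting $\delta\to0$, we get
$$
\int_{G\cap\{w<b\}}\frac{|Dw|^2}{W}\,dx
=-\int_{G\cap\{0<b\le w\}}\frac{\langle Dw,Db\rangle}{W}\,dx
\le\int_{G\cap\{0<b\le w\}}|Db|\,dx .
$$
Since $W\le1+|Dw|^2/W$, it follows that
$$
A(t)=\int_{G\cap\{w<b\}}W\,dx\le\int_{G\cap\{|x|<t\}}\max\{1,|Db|\}\,dx .
$$
The sets $G_j$ are disjoint, so summing over $j$ gives $\sum_jA_j(t)\le a_nt^n$
with
$$
a_n=\int_{|x|<1}\max\Bigl\{1,\frac{|x|}{\sqrt{1-|x|^2}}\Bigr\}\,dx .
$$
For $x\ne0$ this integrand is strictly less than $(1-|x|^2)^{-1/2}$, which is the
area element of the unit hemisphere. \qed

\section{The Dirichlet integral estimate}

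In this section $n=2$ and $s\ge2$.

\subsection{Proof of Theorem~\ref{th:dir}}
By the maximum principle,
\begin{equation}\label{maxpr}
\max_{|x|=r}w_j=\max_{|x|\le r}w_j\qquad(r>0).
\end{equation}
Choose $r_0$ so that the disk $|x|\le r_0$ meets every $G_j$. By \eqref{maxpr},
each circle $|x|=r\ge r_0$ then meets every $G_j$. As $s\ge2$, each $w_j$ vanishes
somewhere on this circle. Now choose $t_0$ so large that all $J_j(t_0)$ are
positive and $B(t_0)$ contains the parts of the graphs lying over $|x|\le r_0$.

Fix one graph $\G$ and a transversal radius $t>t_0$, and let
$\gamma=\G\cap\partial B(t)$. Since $h$ is harmonic and vanishes on $\partial\G$,
\begin{equation}\label{green}
J(t)=\int_\gamma h\,\partial_\nu h .
\end{equation}
In particular $\gamma$ is not empty and $m=\max_\gamma h$ is positive.

We claim that \emph{$h$ takes every value $\tau\in(0,m)$ at least twice on
$\gamma$}. Let $(x_0,m)$ be a highest point of $\gamma$, and put
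$r=\sqrt{t^2-\tau^2}$. Then $r>|x_0|>r_0$. On the circle $|x|=r$ the function $w$
therefore has a zero and, by \eqref{maxpr}, a value at least $w(x_0)=m$. So
$w=\tau$ at two distinct points of this circle. The points of $\G$ above them lie
on $\gamma$, which proves the claim.

Let $\partial_\sigma$ denote differentiation with respect to arc length on
$\gamma$. The claim and the change of variables $\tau=h$ give
$$
\int_\gamma\sqrt{m^2-h^2}\,|\partial_\sigma h|
\ge2\int_0^m\sqrt{m^2-\tau^2}\,d\tau=\frac{\pi m^2}{2}.
$$
Add this to \eqref{green}. The vectors $(h,\sqrt{m^2-h^2})$ and
$(\partial_\nu h,|\partial_\sigma h|)$ have lengths $m$ and $|\nabla h|$, so
$$
m\sqrt{2\pi J(t)}\le J(t)+\frac{\pi m^2}{2}
\le\int_\gamma\Bigl(h\,\partial_\nu h+\sqrt{m^2-h^2}\,|\partial_\sigma h|\Bigr)
\le m\int_\gamma|\nabla h| .
$$
Cancel $m$ and square. By Cauchy's inequality and \eqref{coarea}, for almost all
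$t>t_0$,
$$
2\pi J(t)\le\int_\gamma1\cdot\int_\gamma|\nabla h|^2\le A'(t)J'(t).
$$
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{th:2}}
By Theorem~\ref{th:dir} and the inequality of arithmetic and geometric means, for
almost all $t>t_0$,
$$
\frac{J_j'}{J_j}\ge\frac{2\pi}{A_j'}\ge\frac4t-\frac{2A_j'}{\pi t^2}.
$$
Sum over $j$ and integrate from $t_0$ to $R$. The total area $S=\sum_jA_j$
satisfies $S(t)\le a_2t^2$ by Theorem~\ref{th:area}, so
$$
\int_{t_0}^R\frac{S'(t)}{t^2}\,dt
\le\frac{S(R)}{R^2}+2\int_{t_0}^R\frac{S(t)}{t^3}\,dt
\le a_2+2a_2\ln\frac{R}{t_0}.
$$
Also $J_j(R)\le A_j(R)\le a_2R^2$. Hence, with $C$ independent of $R$,
$$
s\ln(a_2R^2)\ge\sum_{j=1}^s\ln J_j(R)\ge\Bigl(4s-\frac{4a_2}{\pi}\Bigr)\ln R-C .
$$
Letting $R\to\infty$ gives $s\le2a_2/\pi$. Since $a_2<2\pi$, we conclude that
$s<4$. \qed

\begin{remark}
Theorem~\ref{th:dir} is an equality for half-planes whose edge passes through the
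origin. The method stops short of $s(2)=2$ because of the constant in
Theorem~\ref{th:area}: one computes $a_2=\pi+\pi^2/4$, which gives
$s\le2+\pi/2$.
\end{remark}

\section{Proof of Theorem~\ref{th:n}}

We need the classical mean value inequality (see \cite{MS} and
\cite[Lemma~2]{LW}). We include its proof, to show that the boundary does no harm.

\begin{lemma}\label{lem:mean}
If $P$ is an interior point of $\G$ and $r>0$, then
$$
\omega_nr^nh(P)\le I(r):=\int_{\G\cap B(P,r)}h .
$$
\end{lemma}

\begin{proof}
With $\rho$ the distance from $P$, the field $h\nabla\rho^2+(r^2-\rho^2)\nabla h$
has divergence $2nh$ on $\G$. Its flux through $\partial\G\cap B(P,r)$ is
nonpositive, because $h=0$ and $\partial_\nu h\le0$ there. On
$\G\cap\partial B(P,r)$ its conormal component is at most $2rh$. By
\eqref{coarea}, $nI(r)\le rI'(r)$ for almost all $r$. Thus $r^{-n}I(r)$ is
nondecreasing, and its limit as $r\to0$ is $\omega_nh(P)$.
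\end{proof}

Let $m_j(t)$ be the maximum of $h$ on $\G_j\cap\overline{B(t)}$, and let
$m=(m_1\cdots m_s)^{1/s}$. Then $0<m(t)\le t$ for all large $t$. Fix such a $t$ and
put $R=(n+1)t$. Apply Lemma~\ref{lem:mean} with $r=nt$ at a point $P$ where
$m_j(t)$ is attained. Since $B(P,nt)\subset B(R)$,
$$
\omega_n(nt)^n\,m_j(t)\le A_j(R)\,m_j(R).
$$
Take the geometric mean over $j$. By Theorem~\ref{th:area}, the geometric mean of
the numbers $A_j(R)$ is at most $a_nR^n/s$. As $(1+1/n)^n<e$, we obtain
$$
m(t)\le q\,m\bigl((n+1)t\bigr),\qquad q=\frac{e\,a_n}{s\,\omega_n}.
$$
Iterating gives $0<m(t)\le q^k(n+1)^kt$ for every $k\ge1$. Hence $q(n+1)\ge1$,
that is,
$$
s\le e(n+1)\frac{a_n}{\omega_n}.
$$
Finally, the unit hemisphere has area $(n+1)\omega_{n+1}/2$, so
$$
\frac{a_n}{\omega_n}<\frac{n+1}{2}\int_{-1}^1(1-\tau^2)^{n/2}\,d\tau
\le\frac{n+1}{2}\int_{-\infty}^{\infty}e^{-n\tau^2/2}\,d\tau
=(n+1)\sqrt{\frac{\pi}{2n}} .
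$$
The last two displays prove the theorem. \qed

\end{document}
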